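\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}

\newcommand\Gr{{\mathcal Q}}
\newcommand\Grb{{\bar{\mathcal Q}}}
\newcommand\Gm{{\mathbb G}_m}
\newcommand\Ga{{\mathbb G}_a}
\newcommand\Ql{{\bar{\mathbb Q}}_\ell}
\newcommand\cO{{\mathcal O}}
\newcommand\cA{{\mathcal A}}
\newcommand\cE{{\mathcal E}}
\newcommand\cF{{\mathcal F}}
\newcommand\cK{{\mathcal K}}
\newcommand\cL{{\mathcal L}}
\newcommand\cP{{\mathcal P}}
\newcommand\rH{{\mathrm H}}
\newcommand\rR{{\mathrm R}}
\newcommand\RGc{{\mathrm R}\Gamma_c}
\newcommand\Fr{{\mathrm{Fr}}}
\newcommand\Tad{T_{\mathrm{ad}}}
\newcommand\pD{{}^p\mathrm{D}}
\newcommand\vp{\varpi}
\newcommand\pa[1]{\langle #1\rangle}
\DeclareMathOperator\Res{Res}

\begin{document}
\title[The geometric Casselman--Shalika formula]
{Artin vanishing and the geometric Casselman--Shalika formula}
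\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the geometric Casselman--Shalika formula of
Ng\^o--Polo and Frenkel--Gaitsgory--Vilonen. We check the required vanishing
in the two highest degrees, and Artin's theorem on affine morphisms gives it
in all the others.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a finite field $k={\mathbb F}_q$, a split connected reductive $k$-group
$G$ and a Borel subgroup $B=TU$. The affine Grassmannian $\Gr$ of $G$ has two
partitions: one into the orbits $\Gr_\lambda$ of $G(k[[\vp]])$, indexed by
the dominant cocharacters, and one into the orbits $S_\nu$ of
$U(k(\!(\vp)\!))$, indexed by all cocharacters. Write $\cA_\lambda$ for the
intersection complex of the closure $\Grb_\lambda$ and $A_\lambda$ for its
trace function. For dominant $\nu$, the residues of the simple root
coordinates add up to a function $h:S_\nu\to\Ga$. Let $\psi$ be a nontrivial
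additive character of $k$ and $2\rho$ the sum of the positive roots. Frenkel,
Gaitsgory, Kazhdan and Vilonen \cite{FGKV} showed that the formula of
Casselman and Shalika \cite{CS} amounts to the identity
$$
\sum_{x\in S_\nu(k)}A_\lambda(x)\,\psi(h(x))
=\delta_{\lambda\nu}\,(-1)^{2\pa{\rho,\lambda}}q^{\pa{\rho,\lambda}}.
$$
They conjectured that this already holds in cohomology: if $\cL_\psi$ is the
Artin--Schreier sheaf, the complex
$$
C_\nu=\RGc(S_\nu\cap\Grb_\lambda,\cA_\lambda\otimes h^*\cL_\psi)
$$
is zero for $\nu\neq\lambda$ and one-dimensional for $\nu=\lambda$.

The conjecture was proved twice. Ng\^o and Polo \cite{NP} compute the
minuscule and quasi-minuscule cases, the latter with a resolution of
singularities and the hard Lefschetz theorem. They reach the general case by
convolution, the decomposition theorem and a count of Littelmann paths. Their
argument also determines the degree and the Frobenius action for the
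constant terms $\RGc(S_\nu\cap\Grb_\lambda,\cA_\lambda)$, and it has been
adapted to mixed characteristic in \cite{ILZ}. Frenkel, Gaitsgory and Vilonen
\cite{FGV} obtain a more general formula, involving tensor product
multiplicities, from the action of the Satake category on Whittaker sheaves
over Drinfeld's compactification. Later work on Whittaker models of the
Satake category \cite{BGMRR,CHS,Sandvik} takes the formula as an input.

We prove both main theorems of \cite{NP} by an argument that deals with a
single sheaf $\cA_\lambda$ and is uniform in $\lambda$. It needs no
convolution, resolution, decomposition theorem, dual group or global curve.
The vanishing is obtained in two steps.

First, $C_\nu$ lies in degrees $\leq 2\pa{\rho,\nu}$ for reasons of
dimension. Since $h$ is homogeneous for an action of $\Gm$, the two highest
of these degrees can be compared with the constant term. They vanish when
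$\nu\neq\lambda$.

Second, we remove from $\Grb_\lambda$ the affine open cell
$S_\lambda\cap\Grb_\lambda$ and average what is left of $\cA_\lambda$ against
$h^*\cL_\psi$, over a unipotent group of some finite dimension $m$. The stalks
of the average are shifts of the $C_\nu$ with $\nu\neq\lambda$. By Artin's
theorem the average lies in perverse degrees $\geq m-1$, and by the first
step it lies in perverse degrees $\leq m-2$. So it is zero.

As far as we know, this reduction to two degrees is new. Most of its
ingredients are not. The dimension estimate and the treatment of the constant
terms in Section 5 are those of Mirkovi\'c and Vilonen \cite{MV}, and
deriving the estimate from affineness follows Fargues and Scholze
\cite[VI.3]{FS}. Lemma 4.2 is a variant of \cite[Prop.~7.1.7]{FGV}, where
the homogeneity of $h$ is also used to treat a top degree. Averaging is the
sheaf version of the Whittaker transform of \cite{FGKV}; for its exactness
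properties, and the role of Artin's theorem in them, see \cite{BBM,Raskin}.
A vanishing in the degree below the top is also the key local input in
Lysenko's work on metaplectic groups \cite{Lysenko}. The count in Lemma 8.1
is the folding argument of \cite{GL,PRS}. All these steps are proved below.

Sections 1 and 2 state the general theorems on sheaves and the basic facts on
$\Gr$ that we use, and Section 3 states the results. The geometry is in
Section 4 and the constant terms are in Section 5. The two steps above occupy
Sections 6 and 7, and Section 8 concludes.

\section{Notation}

Let $\Lambda$ be the cocharacter lattice of the split maximal torus $T$ and
$\Lambda_+$ the set of dominant cocharacters. Let $\Delta$ be the set of
simple roots, $W$ the Weyl group and $w_0$ its longest element. We write
$\mu\leq\nu$ if $\nu-\mu$ is a sum of positive coroots. Thus $\mu<\nu$ implies
$\pa{\rho,\mu}\leq\pa{\rho,\nu}-1$. The root subgroups are parametrized by
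$x\mapsto U_\alpha(x)$, in such a way that $U_\alpha$ and $U_{-\alpha}$ come
from a homomorphism $\mathrm{SL}_2\to G$. The adjoint torus $\Tad$ acts on
$G$ by conjugation, and the simple roots identify it with $\Gm^\Delta$. Its
diagonal cocharacter is denoted by $\rho^\vee$, and $2\rho^\vee\in\Lambda$ is
the sum of the positive coroots.

\medskip
\noindent{\it Convention.} Varieties are reduced. Their points, components and
cohomology are taken over $\bar k$ unless a finite field is named. Sheaves
have coefficients in $\Ql$, with $\ell\nmid q$. We fix a square root of $q$,
write $\Fr_q$ for the geometric Frobenius, and omit $*$-restrictions from the
notation.

\medskip
Recall that a complex $\cK$ belongs to $\pD^{\leq n}$ if and only if
$\dim\operatorname{supp}{\mathcal H}^i(\cK)\leq n-i$ for all $i$. We use three
general theorems on $\ell$-adic sheaves.

\begin{itemize}
\item[(A)] (Artin \cite[4.1.2]{BBD}.) If $f$ is an affine morphism of
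varieties, $\rR f_!$ sends $\pD^{\geq n}$ into $\pD^{\geq n}$.

\item[(B)] (Braden \cite[Thm.~1 and \S3]{Braden}, applied to the ambient
space.) Let $\Gm$ act linearly on a projective space, let $Y$ be a stable
closed subvariety with finitely many fixed points, and let $\cK$ be an
equivariant perverse sheaf on $Y$. If $i_\pm:Y^\pm\to Y$ are the attracting
and repelling sets of a fixed point, then
$\RGc(Y^+,i_+^*\cK)\cong\rR\Gamma(Y^-,i_-^!\cK)$.

\item[(C)] (Deligne and Gabber \cite[5.1.14, 5.3.2]{BBD}.) Let $\cK$ be the
intersection complex, normalized to have weight $0$, of an irreducible variety
defined over $k$. For a locally closed subvariety $Y$ defined over $k$, the
eigenvalues of $\Fr_q$ on $\rH^i_c(Y,\cK)$ have complex absolute values
$\leq q^{i/2}$.
\end{itemize}

We also recall that $\RGc(\Ga,\cL_\psi)=0$. Hence $\rH^i_c(\Gm,\cL_\psi)$ is
one-dimensional for $i=1$ and zero otherwise.

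\section{The affine Grassmannian}

For the facts recalled here, see \cite[\S\S2,\,3]{MV} and
\cite[\S\S2.1,\,5.3]{Zhu}. Put $\cO=\bar k[[\vp]]$ and
$F=\bar k(\!(\vp)\!)$. Let $LG$ and $L^{\geq0}G$ be the loop groups with points
$G(F)$ and $G(\cO)$, and likewise for other groups. Then $\Gr=LG/L^{\geq0}G$.
The image of $\vp^\nu$ in $\Gr$ is denoted by $e_\nu$.

Fix $\lambda\in\Lambda_+$. The orbit $\Gr_\lambda=L^{\geq0}G\,e_\lambda$ is
smooth and irreducible of dimension $2\pa{\rho,\lambda}$. Its closure
$\Grb_\lambda$ is the union of the $\Gr_\mu$ with $\mu\in\Lambda_+$ and
$\mu\leq\lambda$, and it has a $G$-equivariant closed embedding in a projective
space. The intersection complex $\cA_\lambda$ is self-dual. It equals
$\Ql[2\pa{\rho,\lambda}](\pa{\rho,\lambda})$ on $\Gr_\lambda$ and lies in
degrees $<-2\pa{\rho,\mu}$ on the other orbits $\Gr_\mu$. It is equivariant
under $L^{\geq0}G$, and under $L^{\geq0}\Tad$ acting by conjugation. In
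particular, if $f$ is a morphism from a variety to $\Grb_\lambda$ and $g$ is a
morphism from the same variety to one of these two groups, then
\begin{equation}\label{equiv}
(g\cdot f)^*\cA_\lambda\cong f^*\cA_\lambda .
\end{equation}

For $\nu\in\Lambda$, let $L^{\geq\nu}U$, resp.\ $L^{<\nu}U$, be the group of
products $\prod_{\alpha>0}U_\alpha(x_\alpha)$ in which $x_\alpha\in F$
involves only powers $\vp^i$ with $i\geq\pa{\alpha,\nu}$, resp.\
$i<\pa{\alpha,\nu}$. Multiplication, in either order, is an isomorphism
\begin{equation}\label{fact}
L^{\geq\nu}U\times L^{<\nu}U\xrightarrow{\ \sim\ }LU .
\end{equation}
If $\nu-\mu$ is dominant, the group
$$J_\mu^\nu=L^{\geq\mu}U\cap L^{<\nu}U$$
is an affine space of dimension $2\pa{\rho,\nu-\mu}$. These groups exhaust
$L^{<\nu}U$ as $\mu$ becomes more and more antidominant.

The orbits $S_\nu=LUe_\nu$ are locally closed and partition $\Gr$, and the
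closure of $S_\nu$ is contained in $\bigcup_{\mu\leq\nu}S_\mu$. The stabilizer
of $e_\nu$ in $LU$ is $L^{\geq\nu}U$, and $u\mapsto ue_\nu$ is an isomorphism
from $L^{<\nu}U$ to $S_\nu$. Therefore
$$X_\nu=S_\nu\cap\Grb_\lambda$$
is closed in some $J_\mu^\nu e_\nu$, and is an affine variety.

For $x\in S_\nu$ we have $\lim_{z\to0}2\rho^\vee(z)x=e_\nu$. So $X_\nu$ is
nonempty only if $e_\nu\in\Grb_\lambda$, and it is then the attracting set of
$e_\nu$. Such a $\nu$ is $W$-conjugate to a dominant $\mu\leq\lambda$. There
are finitely many of them, and they satisfy $\nu\geq w_0\lambda$, hence
$\pa{\rho,\lambda+\nu}\geq0$.

\begin{lemma}\label{cell}
We have $X_\lambda=J_0^\lambda e_\lambda$. This is a dense open subset of
$\Grb_\lambda$, contained in $\Gr_\lambda$.
\end{lemma}

\begin{proof}
The set $J_0^\lambda e_\lambda$ lies in $\Gr_\lambda$ and has the same
dimension, so it is dense in $\Grb_\lambda$. Being closed in $S_\lambda$, it
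equals $X_\lambda$. A dense locally closed subset is open.
\end{proof}

\section{The main statements}

The two theorems below are Th\'eor\`emes 3.1 and 3.2 of \cite{NP}.

\begin{theorem}\label{ct}
For $\lambda\in\Lambda_+$ and $\nu\in\Lambda$, the group
$\rH^i_c(X_\nu,\cA_\lambda)$ vanishes unless $i=2\pa{\rho,\nu}$. In that
degree $\Fr_q$ is the scalar $q^{\pa{\rho,\nu}}$.
\end{theorem}

For $\alpha\in\Delta$, let $U^\alpha$ be the product of the positive root
subgroups other than $U_\alpha$. It is a group normalized by $U_{\pm\alpha}$.
Each $u\in LU$ can be written uniquely as $u'\,U_\alpha(u_\alpha)$ with
$u'\in LU^\alpha$ and $u_\alpha\in F$. With $\Res$ denoting the coefficient of
$\vp^{-1}$, put
$$h(u)=\sum_{\alpha\in\Delta}\Res(u_\alpha).$$
This is a homomorphism $LU\to\Ga$, trivial on $L^{\geq0}U$. If $\nu$ is
dominant, then $L^{\geq\nu}U\subset L^{\geq0}U$, so $h(ue_\nu)=h(u)$ defines
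a function on $S_\nu$. We set
$C_\nu=\RGc(X_\nu,\cA_\lambda\otimes h^*\cL_\psi)$.

\begin{theorem}\label{cs}
Let $\lambda,\nu\in\Lambda_+$. Then $C_\nu=0$ if $\nu\neq\lambda$, and
$$C_\lambda\cong\Ql[-2\pa{\rho,\lambda}](-\pa{\rho,\lambda}).$$
\end{theorem}

From now on we consider only those $\nu$ for which $X_\nu$ is nonempty.

\section{The intersections $S_\nu\cap\Grb_\lambda$}

\begin{lemma}\label{dim}
We have $\dim X_\nu\leq\pa{\rho,\lambda+\nu}$.
\end{lemma}

\begin{proof}
Let $Z\subset\Grb_\lambda$ be closed and irreducible, with generic point in
$S_\nu$. We show $\dim Z\leq\pa{\rho,\lambda+\nu}$ by induction on $\dim Z$,
for all $\nu$ at once. The case of a point was noted in Section 2. If
$\dim Z>0$, the affine open subset $Z\cap S_\nu$ of the projective variety $Z$
has a nonempty complement. The complement of an affine open subset has pure
codimension one \cite[21.12.7]{EGA}. Any of its components has its generic
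point in some $S_\mu$ with $\mu<\nu$, so
$\dim Z-1\leq\pa{\rho,\lambda+\mu}\leq\pa{\rho,\lambda+\nu}-1$.
\end{proof}

\begin{lemma}\label{nonzero}
Let $\nu\neq\lambda$ be dominant. Then $h$ is not identically zero on any
irreducible component of $S_\nu\cap\Gr_\lambda$.
\end{lemma}

\begin{proof}
Suppose that $h$ vanishes on a component $Z$. The connected groups
$L^{\geq0}B$ and $L^{\geq0}\Tad$ preserve $S_\nu\cap\Gr_\lambda$, hence $Z$. So
for $x=ue_\nu\in Z$ we have $\sum_{\alpha\in\Delta}\Res(t_\alpha u_\alpha)=0$
for all $(t_\alpha)\in(\cO^\times)^\Delta$. These tuples generate the additive
group $\cO^\Delta$, so $u_\alpha\in\cO$ for every $\alpha\in\Delta$.

Fix $\alpha\in\Delta$. For all $c\in\bar k$, with at most one exception,
$b=1+cu_\alpha$ is a unit of $\cO$. A computation in $\mathrm{SL}_2$ gives
$$
U_{-\alpha}(c)\,U_\alpha(u_\alpha)
=U_\alpha(u_\alpha/b)\,\alpha^\vee(b^{-1})\,U_{-\alpha}(c/b).
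$$
The last two factors fix $e_\nu$, because $b$ is a unit and $\nu$ is dominant.
As $U_{-\alpha}$ normalizes $U^\alpha$, we get $U_{-\alpha}(c)x\in S_\nu$ for
these values of $c$.

Let $Z'$ be the closure of $U_{-\alpha}(\bar k)Z$ in $\Gr_\lambda$. It is
irreducible, and we have just seen that $Z'\cap S_\nu$ is dense in it. Thus
$Z'\cap S_\nu$ is irreducible. It contains $Z$, so it equals $Z$, and $Z'$ is
the closure of $Z$ in $\Gr_\lambda$. This closure is therefore stable under
$B(\cO)$ and under all the $U_{-\alpha}(\bar k)$ with $\alpha\in\Delta$. The
group they generate contains $G(\bar k)$ and $B(\cO)$, hence $U_\beta(\cO)$ for
every root $\beta$, so it is $G(\cO)$. It follows that $Z$ is dense in
$\Gr_\lambda$. By Lemma \ref{cell} it meets $S_\lambda$, and $\nu=\lambda$.
\end{proof}

\section{Constant terms}

In this section and the next, $d=2\pa{\rho,\nu}$ and
$n=\pa{\rho,\lambda+\nu}$.

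\begin{lemma}\label{top}
Let $Y\subset X_\nu$ be a locally closed subvariety defined over $k$. Then
$\rH^i_c(Y,\cA_\lambda)=0$ for $i>d$. The group $\rH^d_c(Y,\cA_\lambda)$ is a
quotient of a space with a basis indexed by the $n$-dimensional components of
$Y\cap\Gr_\lambda$, on which $q^{-d/2}\Fr_q$ acts by permuting the components.
\end{lemma}

\begin{proof}
By Lemma \ref{dim} applied to $\mu$, the stratum $Y\cap\Gr_\mu$ has dimension
at most $\pa{\rho,\mu+\nu}$. So $\RGc(Y\cap\Gr_\mu,\cA_\lambda)$ lies in
degrees $\leq2\pa{\rho,\mu+\nu}-2\pa{\rho,\mu}=d$, and in degrees $<d$ if
$\mu\neq\lambda$. This gives the vanishing. It also shows that
$\rH^d_c(Y,\cA_\lambda)$ is a quotient of
$$
\rH^d_c(Y\cap\Gr_\lambda,\cA_\lambda)
=\rH^{2n}_c(Y\cap\Gr_\lambda,\Ql)(\pa{\rho,\lambda}),
$$
which has the stated form because $n-\pa{\rho,\lambda}=d/2$.
\end{proof}

\begin{proposition}\label{conc}
We have $\rH^i_c(X_\nu,\cA_\lambda)=0$ for $i\neq d$.
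\end{proposition}

\begin{proof}
Lemma \ref{top} covers $i>d$. Let $\Gm$ act on $\Grb_\lambda$ through
$2\rho^\vee$. The attracting set of $e_\nu$ is $X_\nu$. Since $w_0$ inverts
$2\rho^\vee$, the repelling set is $w_0X_{w_0\nu}$. As $\cA_\lambda$ is
self-dual and $G$-equivariant, (B) shows that $\rH^i_c(X_\nu,\cA_\lambda)$ is
dual to $\rH^{-i}_c(X_{w_0\nu},\cA_\lambda)$. By Lemma \ref{top} the latter
vanishes for $-i>2\pa{\rho,w_0\nu}=-d$.
\end{proof}

\section{The two highest degrees}

Here $\nu$ is dominant and different from $\lambda$, and $h$ denotes the
morphism $X_\nu\to\Ga$.

\begin{lemma}\label{fibres}
The sheaves $\rR^jh_!\cA_\lambda$ are constant on $\Gm$, and they vanish for
$j\geq d-1$.
\end{lemma}

\begin{proof}
Put $Y_c=h^{-1}(c)$ and $Y^\times=X_\nu\setminus Y_0$. Since
$h(\rho^\vee(z)x)=zh(x)$, the action of $\rho^\vee$ gives an isomorphism
$\Gm\times Y_1\to Y^\times$. It turns $h$ into the first projection and, by
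\eqref{equiv}, $\cA_\lambda$ into $\Ql\boxtimes\cA_\lambda$. So
$\rR^jh_!\cA_\lambda$ is constant on $\Gm$ with stalk
$\rH^j_c(Y_1,\cA_\lambda)$. By the K\"unneth formula, this stalk is a direct
summand of $\rH^{j+2}_c(Y^\times,\cA_\lambda)$. That group is zero for
$j\geq d-1$ by Lemma \ref{top}.

The stalk at $0$ is $\rH^j_c(Y_0,\cA_\lambda)$. Lemmas \ref{dim} and
\ref{nonzero} give $\dim(Y_0\cap\Gr_\lambda)<n$, so it vanishes for $j\geq d$
by Lemma \ref{top}. For $j=d-1$, Proposition \ref{conc} shows that the
boundary map
$$\rH^{d-1}_c(Y_0,\cA_\lambda)\longrightarrow\rH^d_c(Y^\times,\cA_\lambda)$$
is injective. The eigenvalues of $\Fr_q$ have absolute value at most
$q^{(d-1)/2}$ on the source, by (C), and exactly $q^{d/2}$ on the target, by
Lemma \ref{top}. Hence the source is zero.
\end{proof}

\begin{proposition}\label{two}
The complex $C_\nu$ lies in degrees $\leq2\pa{\rho,\nu}-2$.
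\end{proposition}

\begin{proof}
Put $\cF=\rR^{d-2}h_!\cA_\lambda$, and let $r$ be its rank on $\Gm$. For
$\cE=\Ql$ and for $\cE=\cL_\psi$, consider the Leray spectral sequence
$$
E_2^{ij}=\rH^i_c(\Ga,\rR^jh_!\cA_\lambda\otimes\cE)\ \Longrightarrow\
\rH^{i+j}_c(X_\nu,\cA_\lambda\otimes h^*\cE).
$$
Its terms vanish outside the range $0\leq i\leq2$, $j\leq d-2$. In particular
no differential enters or leaves the column $i=1$.

For $\cE=\Ql$, the group $\rH^1_c(\Ga,\cF)$ is thus a subquotient of
$\rH^{d-1}_c(X_\nu,\cA_\lambda)$, and is zero by Proposition \ref{conc}. For
$\cE=\cL_\psi$, the column $i=2$ vanishes, by Lemma \ref{fibres} and because
$\rH^2_c(\Gm,\cL_\psi)=0$. The only remaining term of total degree $\geq d-1$
is $\rH^1_c(\Ga,\cF\otimes\cL_\psi)$.

It now suffices to see that $\rH^1_c(\Ga,\cF\otimes\cE)$ has the same dimension
for both choices of $\cE$. Use the exact sequence
$$
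0\to\rH^0_c(\Ga,\cF\otimes\cE)\to\cF_0\otimes\cE_0\to
\rH^1_c(\Gm,\cE)^{r}\to\rH^1_c(\Ga,\cF\otimes\cE)\to0 .
$$
Its first term consists of the sections supported at $0$. Since $\cE$ is lisse
of rank one, the dimensions of the first two terms do not depend on $\cE$. The
third term has dimension $r$ in both cases.
\end{proof}

\section{Averaging}

Choose $\sigma\in\Lambda_+$ so large that, for each of the finitely many $\nu$
with $X_\nu\neq\emptyset$, the cocharacter $\sigma+\nu$ is dominant and
$X_\nu\subset J_{-\sigma}^\nu e_\nu$. Put
$$
H=L^{\geq-\sigma}U,\qquad N=J_{-\sigma}^0,\qquad m=\dim N=2\pa{\rho,\sigma}.
$$
The group $H$ contains $L^{\geq0}U$ and the stabilizers $L^{\geq\nu}U$. By
\eqref{fact}, the orbit $O_\nu=He_\nu$ equals $J_{-\sigma}^\nu e_\nu$. Hence
\begin{equation}\label{orbit}
X_\nu\subset O_\nu\subset S_\nu,\qquad\dim O_\nu=m+2\pa{\rho,\nu}.
\end{equation}

Let $D=\Grb_\lambda\setminus X_\lambda$, a closed subvariety stable under
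$L^{\geq0}U$. Let $V\subset\Gr$ be a projective variety containing $N\cdot D$.
Define
$$
a:N\times D\to V,\quad a(u,x)=u^{-1}x,\qquad
\cP=\rR a_!\,(h^*\cL_\psi\boxtimes\cA_\lambda|_D).
$$

\begin{lemma}\label{lower}
We have $\cP\in\pD^{\geq m-1}$.
\end{lemma}

\begin{proof}
The open immersion $j:X_\lambda\to\Grb_\lambda$ is affine, so
$j_!j^*\cA_\lambda\in\pD^{\geq0}$ by (A). The complex $\cA_\lambda|_D$ is the
cone of $j_!j^*\cA_\lambda\to\cA_\lambda$, so it belongs to $\pD^{\geq-1}$.
Since $h^*\cL_\psi[m]$ is perverse on $N$, the external product belongs to
$\pD^{\geq m-1}$. Finally $(u,x)\mapsto(u,u^{-1}x)$ is a closed immersion of
$N\times D$ into $N\times V$, and $N$ is affine. So $a$ is affine, and (A)
applies again.
\end{proof}

The image of $a$ lies in the union of the $O_\nu$ with $\nu\neq\lambda$. The
stalks of $\cP$ vanish outside this union.

\begin{lemma}\label{stalk}
Let $\nu\neq\lambda$ and $y\in O_\nu$. If $\nu$ is dominant, then
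$\cP_y\cong C_\nu[4\pa{\rho,\nu}]$. Otherwise $\cP_y=0$.
\end{lemma}

\begin{proof}
The fibre $a^{-1}(y)$ is $N_y=\{u\in N\mid uy\in X_\nu\}$. With $f(u)=uy$, base
change gives
$$\cP_y=\RGc(N_y,f^*\cA_\lambda\otimes h^*\cL_\psi).$$

Suppose that $\nu$ is dominant. Then $L^{<0}U\subset L^{<\nu}U$, and
\eqref{fact} for the cocharacter $0$ restricts to an isomorphism
$J_0^\nu\times L^{<0}U\to L^{<\nu}U$. The group $L^{<\nu}U$ acts simply
transitively on $S_\nu$, so $(v,u)\mapsto vuy$ is an isomorphism
$J_0^\nu\times L^{<0}U\to S_\nu$. As $J_0^\nu\subset L^{\geq0}U$, the point
$vuy$ lies in $X_\nu$ if and only if $uy$ does. In that case $y$ and $uy$ both
lie in $He_\nu$. Since $H$ contains the stabilizer of $e_\nu$, this forces
$u\in H\cap L^{<0}U=N$. We obtain an isomorphism
$$J_0^\nu\times N_y\xrightarrow{\ \sim\ }X_\nu .$$
By \eqref{equiv} it pulls $\cA_\lambda$ back to $\Ql\boxtimes f^*\cA_\lambda$,
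and $h(vuy)=h(u)+h(y)$. Since $J_0^\nu$ is an affine space of dimension
$2\pa{\rho,\nu}$, the K\"unneth formula gives
$C_\nu\cong\cP_y[-4\pa{\rho,\nu}]$.

Suppose now that $\pa{\alpha,\nu}<0$ for some $\alpha\in\Delta$. We use the
standard argument that $h$ is nontrivial on the stabilizer of $y$ (compare
\cite[Lemme 11.1]{NP}). Write $y=ge_\nu$ with $g\in H$ and put
$s(c)=g\,U_\alpha(c\vp^{-1})\,g^{-1}$. As
$U_\alpha(c\vp^{-1})\in L^{\geq\nu}U$, this is a homomorphism $s:\Ga\to H$ with
$s(c)y=y$ and $h(s(c))=c$. By \eqref{fact} we may identify $N$ with
$L^{\geq0}U\backslash H$. Right multiplication by $s$ then defines an action
$u\mapsto u*c$ of $\Ga$ on $N$, given by
$$u\,s(c)=\kappa(u,c)\,(u*c),\qquad\kappa(u,c)\in L^{\geq0}U,\quad u*c\in N .$$
It satisfies $h(u*c)=h(u)+c$ and $(u*c)y=\kappa(u,c)^{-1}uy$. So the action
preserves $N_y$, and $(u,c)\mapsto u*c$ is an isomorphism
$(N_y\cap\ker h)\times\Ga\to N_y$. By \eqref{equiv} it pulls
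$f^*\cA_\lambda\otimes h^*\cL_\psi$ back to $f^*\cA_\lambda\boxtimes\cL_\psi$.
Since $\RGc(\Ga,\cL_\psi)=0$, we get $\cP_y=0$.
\end{proof}

\section{End of the proofs}

\begin{proof}[Proof of Theorem \ref{cs}]
By Lemma \ref{cell}, $X_\lambda$ is an affine space of dimension
$2\pa{\rho,\lambda}$ on which $h=0$ and
$\cA_\lambda=\Ql[2\pa{\rho,\lambda}](\pa{\rho,\lambda})$. This gives the value
of $C_\lambda$.

For $\nu\neq\lambda$, Lemma \ref{stalk}, Proposition \ref{two} and
\eqref{orbit} show that the stalks of $\cP$ on $O_\nu$ lie in degrees at most
$$2\pa{\rho,\nu}-2-4\pa{\rho,\nu}=m-2-\dim O_\nu .$$
These finitely many orbits carry all the nonzero stalks, so
$\cP\in\pD^{\leq m-2}$. Together with Lemma \ref{lower}, this gives $\cP=0$.
Lemma \ref{stalk} at $y=e_\nu$ now shows that $C_\nu=0$ for every dominant
$\nu\neq\lambda$.
\end{proof}

Only the assertion about Frobenius in Theorem \ref{ct} remains. It follows
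from a count of points.

\begin{lemma}\label{count}
The number of points of $S_\nu\cap\Gr_\lambda$ over the extension $k'$ of $k$
with $Q$ elements is a polynomial in $Q$.
\end{lemma}

\begin{proof}
Put $F'=k'(\!(\vp)\!)$, and let $I\subset G(F')$ be the Iwahori subgroup
attached to $B$. The group $G(F')$ is the disjoint union of the $IwI$, and also
of the $U(F')vI$, where $v$ and $w$ run over $\Lambda\rtimes W$. Let $n(v,w)$ be
the number of cosets $xI$ in $U(F')vI\cap IwI$. We show by induction on the
length of $w$ that it is a polynomial in $Q$. In length zero it is
$\delta_{vw}$.

Let $s$ be the reflection in a simple affine root $\beta$, with $ws$ longer
than $w$. Then $IwsI/I$ is the disjoint union of the sets $xIsI/I$ for
$xI\in IwI/I$. If $xI=uvI$ with $u\in U(F')$, this set consists of the $Q$
cosets $uvU_\beta(c)sI$ with $c\in k'$. If $vU_\beta v^{-1}\subset LU$, they
all lie in $U(F')vsI$. Otherwise $vU_{-\beta}v^{-1}\subset LU$. Since
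$U_\beta(c)sI\subset U_{-\beta}(k')I$ for $c\neq0$, one coset then lies in
$U(F')vsI$ and the other $Q-1$ lie in $U(F')vI$. Which case occurs depends only
on $v$ and $s$, so the induction goes through.

Finally, $x\mapsto xe_0$ identifies $\Gr_\lambda(k')$ with the disjoint union
of the $IwI/I$, where $w\in W\vp^\lambda W$ is of minimal length in $wW$. The
required number is the sum of the $n(v,w)$ over these $w$ and over
$v\in\vp^\nu W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ct}]
The vanishing is Proposition \ref{conc}. By Lemma \ref{top}, it remains to show
that Frobenius fixes every component of $S_\nu\cap\Gr_\lambda$ of dimension
$n=\pa{\rho,\lambda+\nu}$. Let $c_r$ be the number of these components that are
fixed by its $r$-th power. By Lemma \ref{dim} and the Lang--Weil estimate
\cite{LW},
$$q^{-rn}\,\#(S_\nu\cap\Gr_\lambda)({\mathbb F}_{q^r})=c_r+O(q^{-r/2}).$$
So the polynomial of Lemma \ref{count} has degree at most $n$, and $c_r$
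converges as $r\to\infty$. The sequence $c_r$ is periodic, hence constant. For
sufficiently divisible $r$ it counts all the $n$-dimensional components, and
therefore so does $c_1$.
\end{proof}

\end{document}
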